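# Wirebasket stabilization of the local multi-trace boundary element method for Maxwell's equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the local multi-trace formulation of electromagnetic scattering at a composite polyhedral body, together with its discretization by edge elements. Our basic tool separates the degrees of freedom on the junction lines from a conforming remainder. A dissipative mass term on these lines makes the Galerkin method uniformly stable and quasi-optimal, without logarithmic factors. This holds for every polyhedral partition, frequency and polynomial degree, on sufficiently fine shape-regular meshes. The term cannot be omitted: for a cube cut into two halves, the standard method is unstable at an unbounded set of frequencies along every shape-regular mesh sequence. The continuous formulation is always solvable. Its solution is unique if there are no junction points, but not if four subdomains meet in a tetrahedral configuration.

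## 1. Introduction

Multi-trace formulations are boundary integral equations for scattering at composite objects in which every subdomain carries its own Cauchy data. In the *local* version, subdomains communicate only through sparse identity operators on common interfaces. It was introduced and analyzed for the Helmholtz equation by Hiptmair and Jerez-Hanckes [13], and was carried over to electromagnetic computations in [14, 15].

For Maxwell's equations, the single-trace formulation [2] and the global multi-trace formulation [6] have a stability theory. For the local formulation, the closest result known to us is due to Ayala, Claeys, Escapil-Inchauspé and Jerez-Hanckes [1]. They prove stability of the continuous problem for a sphere and leave general piecewise homogeneous scatterers open. In this paper we treat all Lipschitz polyhedral partitions, at both the continuous and the discrete level.

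The difficulty lies on the *wirebasket*, the union of the lines where at least three subdomains meet. Exchanging traces between neighbors destroys tangential continuity along these lines, so the usual edge element space is non-conforming for the exchange operator. On discrete gradients this produces an indefinite first-order term on the wirebasket, which is not a compact perturbation.

Our strategy comes from the work of Führer and Heuer [10] on preconditioning the mortar boundary element method. They split a non-conforming space into a conforming subspace and a wirebasket part, and bound the latter by a mass matrix on the wirebasket. We apply such splittings to edge elements and to their scalar potentials. This identifies a stabilization term and, by a compactness argument, proves that it suffices. The same splitting yields spurious modes of the unstabilized method.

Several other ingredients are borrowed. Changing the sign of one part of a Hodge-type decomposition is the standard approach to Maxwell integral operators [2, 4]. The decoupling into an inner and an outer transmission problem follows [13]. Imaginary penalty parameters are used for discontinuous Galerkin methods in [9]. Our spurious modes are the familiar sawtooth modes of central differences. The non-uniqueness result is an instance of the failure of the $L^2$ Stokes theorem on cones, studied by Cheeger [5].

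Our results concern meshes that match across interfaces, and the constants are not explicit. We do not decide whether the unstabilized method is stable when there are junction points.

Section 2 introduces the formulation and the discrete scheme. The main results, Theorems 3–5, are stated in Section 3.2 and proved in Section 3.3. Section 4 applies them to three geometries.

*Notation.* We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the mesh size and of the functions involved, and $A\simeq B$ for two-sided estimates. Operators and norms act componentwise on families of functions. The $L^2$ norm over all surfaces is $\|\cdot\|_0$.

## 2. Local multi-trace boundary elements

### 2.1. Model problem and functional analytic setting

Let $\Omega_0,\dots,\Omega_N$ be disjoint connected Lipschitz polyhedra whose closures cover $\mathbb R^3$, with only $\Omega_0$ unbounded. Let $\Gamma_j=\partial\Omega_j$ have outer normal $n_j$. We are given constants $\epsilon_j,\mu_j>0$ and a frequency $\omega>0$. With $B=iH$, Maxwell's equations read

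$$\mathbf{curl}\,E=\omega\mu_jB,\qquad \mathbf{curl}\,B=\omega\epsilon_jE\qquad\text{in }\Omega_j. \tag{1}$$

An incident field is an entire solution with the coefficients $\epsilon_0,\mu_0$. The scattering problem asks for $(E,B)\in H_{\rm loc}(\mathbf{curl},\mathbb R^3)^2$ that satisfies (1) and differs from the incident field by a radiating field. It has a unique solution, see [2, 6].

We recall some facts from [3]. Let $H_j$ be the space of tangential traces $e=n_j\times(E\times n_j)$ of $H(\mathbf{curl})$ fields on $\Gamma_j$. With $\hat e:=e\times n_j$ and $\operatorname{curl}e:=\operatorname{div}_{\Gamma_j}\hat e$, it is a Hilbert space with norm

$$\|e\|^2=\|\hat e\|_{H^{-1/2}(\Gamma_j)}^2+\|\operatorname{curl}e\|_{H^{-1/2}(\Gamma_j)}^2 .$$

It is its own dual with respect to the skew-Hermitian pairing

$$\langle e,b\rangle_j:=\int_{\Omega_j}\mathbf{curl}\,E\cdot\bar B-E\cdot\mathbf{curl}\,\bar B, \tag{2}$$

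where $E,B$ are extensions with bounded support. For piecewise smooth traces, $\langle e,b\rangle_j=\int_{\Gamma_j}(e\times\bar b)\cdot n_j$. The surface gradient $\nabla:H^{1/2}(\Gamma_j)\to H_j$ is bounded, and

$$\langle e,\nabla\phi\rangle_j=\int_{\Gamma_j}\operatorname{curl}e\;\bar\phi. \tag{3}$$

The multi-trace space is $\mathbb H:=\prod_jH_j^2$, with norm $\|\cdot\|$. For $u=(e_j,b_j)_j$ and $v=(e'_j,b'_j)_j$ we set

$$[u,v]:=\sum_j\langle e_j,b_j'\rangle_j+\langle b_j,e_j'\rangle_j .$$

The same symbol denotes the corresponding surface integrals of discontinuous piecewise smooth fields. We call $u$ *closed* if $\operatorname{curl}u=0$.

### 2.2. Subdomain decomposition and meshes

We divide $\bigcup_j\Gamma_j$ into finitely many *faces*. These are open, plane, simply connected Lipschitz polygons that meet in entire edges or in vertices. Each face belongs to exactly two of the $\Gamma_j$.

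Around an edge $\gamma$ with unit tangent $t$ there are $r\ge2$ subdomains $\Omega_{j_1},\dots,\Omega_{j_r}$, in cyclic order. They are distinct by the Lipschitz property. If $r\ge3$, then $\gamma$ is a *junction edge*. The wirebasket $W$ is the union of the closed junction edges.

A point of $W$ is *regular* if a bi-Lipschitz map sends a neighborhood of it onto a cylinder, $W$ onto the axis, and the subdomains onto products of sectors with an interval. All other points of $W$ are *junction points*. A *quadruple point* has a neighborhood that is bi-Lipschitz equivalent to a regular tetrahedron, with the subdomains corresponding to the four cones from the center over the facets.

**Assumption 1.** The meshes are conforming triangulations of $\bigcup_j\Gamma_j$ that resolve the faces. Their angles are uniformly bounded from below.

We write $\mathsf h$ for the local mesh size and $h$ for its maximum. Quasi-uniformity is not required.

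Fix $p\ge1$. Let $X_h\subset\mathbb H$ consist of first-kind edge elements of degree $p$ in every component. These are rotated Raviart–Thomas elements, and $p=1$ gives the Rao–Wilton–Glisson space. Their curls and their tangential components on mesh edges have degree $p-1$. Let $S_h$ be the corresponding product of spaces of continuous piecewise polynomials of degree $p$, so that $\nabla S_h\subset X_h$. Canonical interpolation is denoted by $I_h$.

### 2.3. Local multi-trace formulation

Let $\Psi_j$ be the single layer potential on $\Gamma_j$ with kernel $e^{i\kappa_j|x|}/(4\pi|x|)$, where $\kappa_j=\omega\sqrt{\epsilon_j\mu_j}$. A pair $u_j=(e,b)$ generates the radiating field $U_j=(E,B)$ given by

$$\begin{aligned}
E&=\mathbf{curl}\,\Psi_j\hat e+\omega\mu_j\Psi_j\hat b+(\omega\epsilon_j)^{-1}\nabla\Psi_j\operatorname{curl}b,\\
B&=\mathbf{curl}\,\Psi_j\hat b+\omega\epsilon_j\Psi_j\hat e+(\omega\mu_j)^{-1}\nabla\Psi_j\operatorname{curl}e .
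\end{aligned}\tag{4}$$

It solves (1), with the coefficients of $\Omega_j$, in $\mathbb R^3\setminus\Gamma_j$. Its traces from $\Omega_j$ and from the complement satisfy $u_j^{\rm in}-u_j^{\rm out}=u_j$. The Calderón operator $Au:=u^{\rm in}+u^{\rm out}$ is bounded on $\mathbb H$, see [4].

The exchange operator is defined by $(\Pi u)_j:=u_k$ on each face of $\Gamma_j\cap\Gamma_k$. Given $f\in\mathbb H$, the local multi-trace formulation asks for $u\in\mathbb H$ with

$$Au-\Pi u=f\quad\text{on every face.} \tag{5}$$

This means that $[Au,v]+[u,\Pi v]=[f,v]$ for all $v\in\mathbb D$, the space of smooth tangential fields with compact support in the union of the faces.

Let $u^{\rm sc}$ be the family of traces of the total field in the scattering problem, and let $u^{\rm inc}$ be the trace of the incident field on $\Gamma_0$. The representation formula gives

$$\Pi u^{\rm sc}=u^{\rm sc},\qquad Au^{\rm sc}-u^{\rm sc}=f^{\rm sc}:=(-2u^{\rm inc},0,\dots,0). \tag{6}$$

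### 2.4. Discretizations

Set $a(u,v):=[Au,v]$ and, on $X_h$, $\pi(u,v):=[\Pi u,v]$. Neighboring subdomains have opposite normals, so $\pi(u,v)=-[u,\Pi v]$. Hence $\pi$ is Hermitian.

On an edge $\gamma$, let $C_\gamma$ be the cyclic matrix with $(C_\gamma\xi)_l=\xi_{l+1}-\xi_{l-1}$. For $u\in X_h$ define

$$Ju|_\gamma:=C_\gamma\,(t\cdot u_{j_l})_{l=1}^r .$$

The $l$-th entry is the tangential jump of $(\Pi u)_{j_l}$ across $\gamma$. It vanishes if $r=2$. We write $(\cdot,\cdot)_W$ and $\|\cdot\|_W$ for the $L^2$ product and norm over the junction edges.

For $\tau\ge0$, the discrete scheme is to find $u_h\in X_h$ with

$$a_\tau(u_h,v):=a(u_h,v)-\pi(u_h,v)+i\tau(Ju_h,Jv)_W=[f,v]\qquad\text{for all }v\in X_h. \tag{7}$$

The standard Galerkin method is the case $\tau=0$. If Legendre moments are used as degrees of freedom, the additional matrix is block diagonal, with one small block per mesh edge on $W$. The stability constant is

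$$\beta_h(\omega,\tau):=\inf_{0\ne u\in X_h}\ \sup_{0\ne v\in X_h}\frac{|a_\tau(u,v)|}{\|u\|\,\|v\|}.$$

## 3. Stability

### 3.1. The Calderón operator

Let $\Psi_j^0$ and $V_j$ be the single layer potential and operator of the Laplacian. Let $Ke$ be the sum of the two traces of $\mathbf{curl}\,\Psi^0_j\hat e$. We introduce the frequency-independent forms

$$\begin{aligned}
\mathfrak m(u,v)&:=2\sum_j\epsilon_j(V_j\hat e_j,\hat e_j')+\mu_j(V_j\hat b_j,\hat b_j'),\\
\mathfrak c(u,v)&:=2\sum_j\mu_j^{-1}(V_j\operatorname{curl}e_j,\operatorname{curl}e_j')+\epsilon_j^{-1}(V_j\operatorname{curl}b_j,\operatorname{curl}b_j'),\\
\mathfrak k(u,v)&:=[Ku,v],\qquad\qquad \mathfrak d:=\mathfrak k-\pi .
\end{aligned}$$

Furthermore, $P_j(u):=\operatorname{Re}\int_{|x|=R}(E\times\bar H)\cdot n\ge0$, for large $R$, is the power radiated by $U_j$. The following facts are well known, cf. [4].

**Proposition 1.**

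(i) *We have $a=\omega\mathfrak m-\omega^{-1}\mathfrak c+\mathfrak k+\mathfrak r$ with a compact form $\mathfrak r$ on $\mathbb H$. The forms $\mathfrak m,\mathfrak c$ are Hermitian, with $\mathfrak m(u,u)\simeq\|\hat u\|_{H^{-1/2}}^2$ and $\mathfrak c(u,u)\simeq\|\operatorname{curl}u\|_{H^{-1/2}}^2$.*

(ii) *The form $\mathfrak k$ is bounded on $\mathbb H$, and $\mathfrak k(w,\nabla\phi)=0$ for closed $w$. On $X_h$, the forms $\mathfrak k$ and $\mathfrak d$ are Hermitian and uniformly bounded in $\|\cdot\|_0$.*

(iii) *For $u\in\mathbb H$,*

$$[u^{\rm in},u^{\rm in}]=2iP_0,\qquad [u^{\rm out},u^{\rm out}]=-2i\sum_{j\ge1}P_j,\qquad \operatorname{Im}a(u,u)=2\sum_{j\ge0}P_j .$$

*Proof.* Part (i) follows from (4), the ellipticity of $V_j$, and the continuity of $\Psi_j-\Psi_j^0:H^{-1/2}(\Gamma_j)\to H^3_{\rm loc}(\mathbb R^3)$.

If $e$ is closed, then $\mathbf{curl}\,\Psi_j^0\hat e$ is curl-free off $\Gamma_j$. So $Ke$ is closed, and (3) applies. For discrete fields, $\langle Ke,b\rangle_j$ is the principal value integral of $2\nabla G(x-y)\cdot(\hat e(y)\times\overline{\hat b(x)})$, where $G=1/(4\pi|\cdot|)$. This form is Hermitian, and it is bounded in $L^2$ on Lipschitz surfaces by [7]. This proves (ii).

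The first two identities in (iii) are Green's formula in a large ball. The third follows because $[u^{\rm out},u^{\rm in}]-[u^{\rm in},u^{\rm out}]$ is real. ∎

### 3.2. Wirebasket splitting and main results

The conforming part of the discrete space is

$$X_h^0:=\{u\in X_h:\ Ju=0\}=\{u\in X_h:\ \Pi u\in X_h\}.$$

The remainder is controlled by the mass matrix of the wirebasket.

**Lemma 2.**

(i) *Every $u\in X_h$ has a splitting $u=u^0+u^1$ with $u^0\in X_h^0$ and*

$$\|u^1\|\lesssim\|Ju\|_W,\qquad |a_0(u^1,v)|\lesssim\|Ju\|_W\|v\|\quad\text{for all }v\in X_h.$$

(ii) *For $\phi\in S_h$, let $\phi^1\in S_h$ have the same nodal values on the closed junction edges of each $\Gamma_j$, and vanish at all other Lagrange nodes. Then $\nabla(\phi-\phi^1)\in X_h^0$ and*

$$\|\nabla\phi^1\|+\|\mathsf h^{-1/2}\phi^1\|_0\lesssim\|\phi\|_W .$$

Our main result holds for every partition.

**Theorem 3.** *Let $\omega>0$ and $\tau>0$. There are $h_0,\beta>0$ such that $\beta_h(\omega,\tau)\ge\beta$ for all meshes with $h\le h_0$. For $f=f^{\rm sc}$, the solution of (7) satisfies*

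$$\|u^{\rm sc}-u_h\|\lesssim\min\{\|u^{\rm sc}-y\|:\ y\in X_h,\ \Pi y=y\}, \tag{8}$$

*and the right-hand side tends to zero with $h$. The constants depend only on the partition and its faces, the materials, $\omega$, $\tau$, $p$ and the minimum angle. If $W=\emptyset$, the same holds for $\tau=0$.*

The right-hand side of (8) is the best approximation error of the single-trace method on the same mesh. Discrete stability also leads to the following description of the continuous problem.

**Theorem 4.** *Let $\omega>0$.*

(i) *For every $f\in\mathbb H$, problem (5) has a solution with $\|u\|\lesssim\|f\|$. All solutions have the same $u^{\rm in}$.*

(ii) *If there is no junction point, the solution is unique.*

(iii) *If there is a quadruple point, the solution is not unique.*

Finally, the standard method fails even where the continuous problem is well posed.

**Theorem 5.** *Suppose that $W\ne\emptyset$ and that there is no junction point. There is $C_*>1$ such that, for every sequence of meshes with $h\to0$ and every $M\ge1$, some $\omega\in[M/C_*,C_*M]$ satisfies*

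$$\liminf_{h\to0}\beta_h(\omega,0)=0 .$$

At such a frequency, either infinitely many Galerkin matrices are singular or, by the uniform boundedness principle, some $f\in\mathbb H$ has unbounded Galerkin solutions. We do not claim that this $f$ stems from an incident field.

### 3.3. Proofs and technical details

We use the inverse estimates [8, 11]

$$\|\mathsf h^{1/2}q\|_0\lesssim\|q\|_{H^{-1/2}(\Gamma_j)},\qquad \|\phi\|_{H^{1/2}(\Gamma_j)}\lesssim\|\mathsf h^{-1/2}\phi\|_0 . \tag{9}$$

They hold on shape-regular meshes for piecewise polynomials $q$ and continuous piecewise polynomials $\phi$ of fixed degree. For $v\in X_h$ we have

$$\|\mathsf h^{1/2}v\|_0+\|\mathsf h^{1/2}\operatorname{curl}v\|_0\lesssim\|v\|\lesssim\|\mathsf h^{-1/2}v\|_0 . \tag{10}$$

The first bound is (9). For the second, expand $v=\sum_l v_l$ in the local basis, with supports $T_l$ of diameter $h_l$. Each $\operatorname{curl}v_l$ has mean zero, so the fractional Poincaré inequality gives

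$$\Big|\int\operatorname{curl}v_l\;\varphi\Big|\lesssim h_l^{-1/2}\|v_l\|_0\,|\varphi|_{H^{1/2}(T_l)}.$$

Summation bounds $\|\operatorname{curl}v\|_{H^{-1/2}}$. The bound for $\hat v$ is trivial.

*Proof of Lemma 2.* Let $C_\gamma^\dagger$ be the pseudoinverse of $C_\gamma$. Define $u^1$ by the tangential components $C_\gamma^\dagger Ju$ on the junction edges, with all other degrees of freedom zero. Then $Ju^1=Ju$, and scaling gives $\|\mathsf h^{-1/2}u^1\|_0\lesssim\|Ju\|_W$. Part (i) follows from (10) and

$$|\pi(u^1,v)|\lesssim\|\mathsf h^{-1/2}u^1\|_0\,\|\mathsf h^{1/2}v\|_0 .$$

In (ii), $\phi-\phi^1$ vanishes on the junction edges. Scaling gives $\|\mathsf h^{-1/2}\phi^1\|_0\lesssim\|\phi\|_W$, and (9) bounds $\|\nabla\phi^1\|$. This is the wirebasket estimate of [10]. ∎

Next we lift curls, first in $X_h$ and then in $X_h^0$. We work in $L^3$ so that the potentials below have bounded vertex values. For $v\in X_h$ define

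$$\delta(v):=\|\mathsf h\operatorname{curl}v\|_{L^3}+\sup_{0\neq\phi\in S_h}\frac{|[v,\nabla\phi]|}{\|\phi\|_{W^{1,3/2}}}.$$

By (3), this depends only on $\operatorname{curl}v$. Scaling shows that

$$\|\mathsf h\operatorname{curl}v\|_{L^3}\lesssim h^{1/6}\|\mathsf h^{1/2}\operatorname{curl}v\|_0 . \tag{11}$$

The embedding $W^{1,3/2}(\Gamma_j)\subset H^{1/2}(\Gamma_j)$ is compact. Therefore

$$\delta(v)\lesssim\|\operatorname{curl}v\|_{H^{-1/2}},\qquad\text{and}\qquad \delta(v_h)\to0\ \text{ if } v_h\rightharpoonup0\text{ in }\mathbb H\text{ and }h\to0. \tag{12}$$

**Lemma 6.**

(i) *For $u\in X_h$ there is $y\in X_h$ with $\operatorname{curl}y=\operatorname{curl}u$ and $\|y\|_{L^3}\lesssim\delta(u)$.*

(ii) *For $u\in X_h^0$ there is $z\in X_h^0$ with $\operatorname{curl}z=\operatorname{curl}u$ and $\|z\|_{L^3}\lesssim\delta(u)+\delta(\Pi u)$.*

*Proof.* (i) Consider one component $q$ of $\operatorname{curl}u$, with elementwise mean $q_0$. The difference $q-q_0$ is the curl of a sum of element bubbles with $L^3$ norm $\lesssim\|\mathsf hq\|_{L^3}$. It remains to lift $q_0$.

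Let $\psi$ be piecewise constant, with oriented jumps $\psi_\sigma$ across the mesh edges $\sigma$. A lowest-order edge function $y$ with circulations $y_\sigma$ satisfies

$$\int\operatorname{curl}y\;\psi=\sum_\sigma y_\sigma\psi_\sigma,\qquad \|y\|_{L^3}^3\simeq\sum_\sigma|\sigma|^{-1}|y_\sigma|^3 .$$

By the Hahn–Banach theorem, it suffices to prove

$$\Big|\int q\psi\Big|\lesssim\delta(u)|\psi|_h,\qquad\text{where }|\psi|_h^{3/2}:=\sum_\sigma|\sigma|^{1/2}|\psi_\sigma|^{3/2}.$$

Nodal averaging of $\psi$ gives a continuous piecewise linear $\phi$ with

$$\|\mathsf h^{-1}(\psi-\phi)\|_{L^{3/2}}+\|\nabla\phi\|_{L^{3/2}}\lesssim|\psi|_h .$$

The first term of $\delta(u)$ controls $\int q(\psi-\phi)$. The second controls $\int q\phi$ by Poincaré's inequality, because $q$ has mean zero on each component of $\Gamma_j$.

(ii) Put $\delta:=\delta(u)+\delta(\Pi u)$, and let $y,\tilde y$ be the liftings from (i) of $u$ and $\Pi u$. Then $w:=u-y$ is closed and $Jw=-Jy$. We construct a closed $w'\in X_h$ with $Jw'=Jw$ and $\|w'\|_{L^3}\lesssim\delta$. Then $z:=y+w'$ has the required properties.

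On each face, $\Pi y-\tilde y$ is curl-free. It is thus the gradient of a function with $W^{1,3}$ norm $\lesssim\delta$. Since $\tilde y$ has no tangential jumps, differences of the traces of these functions give, on every edge,

$$Jw=\partial_tg\qquad\text{with}\qquad\|g\|_{W^{2/3,3}(\gamma)}\lesssim\delta .$$

This space embeds into $C(\bar\gamma)$, so $|\int_\gamma Jw|\lesssim\delta$.

Let $\mathcal Z$ be the space of families $(c_{j,\gamma})_{\gamma\subset\Gamma_j}$ whose oriented sum around every face of every $\Gamma_j$ vanishes. It is finite-dimensional and independent of the mesh. It contains the circulations $\int_\gamma t\cdot w_j$, so $(\int_\gamma Jw)_\gamma$ lies in the image of $\mathcal Z$ under $c\mapsto(C_\gamma c_\gamma)_\gamma$. A fixed right inverse of this map yields $c\in\mathcal Z$ with $C_\gamma c_\gamma=\int_\gamma Jw$ and $|c|\lesssim\delta$. On every edge set

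$$\zeta:=C_\gamma^\dagger\Big(Jw-\frac1{|\gamma|}\int_\gamma Jw\Big)+\frac{c_\gamma}{|\gamma|}.$$

Then $C_\gamma\zeta=Jw$ and $\int_\gamma\zeta=c_\gamma$.

Let $F\subset\Gamma_j$ be a face. As $c\in\mathcal Z$, the data $\zeta_j$ have a continuous primitive along $\partial F$ that vanishes at one vertex. It is piecewise of degree $p$, with $W^{2/3,3}$ norm $\lesssim\delta$ on each edge. Continuous boundary data of this regularity have a bounded extension to $W^{1,3}(F)$ [12, Theorem 1.5.2.3]. We apply the Scott–Zhang operator [16] to the extension. It is stable in $W^{1,3}(F)$ and preserves discrete boundary values. The gradients of the resulting functions have the tangential components $\zeta_j$ on all edges, so they fit together to form $w'$. ∎

The next lemma deals with surfaces that are not simply connected.

**Lemma 7.** *Every closed $w\in X_h$ can be written as $w=\nabla\phi+\theta(w)$, with $\phi\in S_h$, in such a way that $\|\theta(w_h)\|_{L^\infty}\to0$ whenever $w_h\rightharpoonup0$. In that case, $|\mathfrak k(w_h,x)|\le o(1)\|x\|$ for all closed $x\in X_h$.*

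*Proof.* Choose traces $\theta_l$ of smooth curl-free fields defined near $\Gamma_j$ that represent a basis of the first cohomology of $\Gamma_j$. Their interpolants are closed, uniformly bounded, and have the same periods. Hence a component of $w$ has the form $e=\nabla\phi+\sum_lc_lI_h\theta_l$, and

$$\langle e,\theta_m\rangle_j=\sum_lc_l\langle\theta_l,\theta_m\rangle_j .$$

The matrix on the right is invertible by Poincaré duality, so $w_h\rightharpoonup0$ implies $c_l\to0$. Finally, $\mathfrak k(w_h,x)=\mathfrak k(\theta(w_h),x)$ by Proposition 1(ii). ∎

**Lemma 8.**

(i) *If $u_h\in X_h$, $u_h\rightharpoonup u$ and $h\to0$, then $a_\tau(u_h,I_hv)\to[Au,v]+[u,\Pi v]$ for all $v\in\mathbb D$.*

(ii) *Let $u$ solve (5) with $f=0$. Then $\Pi u^{\rm in}=u^{\rm in}$ and $\Pi u^{\rm out}=-u^{\rm out}$ on every face. If $P_0=0$, then $u^{\rm in}=0$. If $P_j=0$ for all $j\ge1$, then $u^{\rm out}=0$.*

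*Proof.* Part (i) holds because $JI_hv=0$, while $I_hv\to v$ and $\Pi I_hv\to\Pi v$ in $\mathbb H$.

On a face of $\Gamma_j\cap\Gamma_k$, equation (5) states that $u_j^{\rm in}+u_j^{\rm out}=u_k^{\rm in}-u_k^{\rm out}$, and the same with $j,k$ interchanged. Adding and subtracting gives the two identities.

A solution of (1) in a connected open set vanishes if both of its traces vanish on a face. Indeed, its extension by zero across that face is a solution, and hence analytic. If $P_0=0$, Rellich's lemma gives $U_0=0$ in $\Omega_0$. Passing from neighbor to neighbor, we obtain $u^{\rm in}=0$.

Now let $P_k=0$ for all $k\ge1$. Then each such $U_k$ vanishes in the unbounded component of $\mathbb R^3\setminus\overline\Omega_k$. Let $D$ be a bounded component of $\mathbb R^3\setminus\overline\Omega_j$, $j\ge0$. A face $F\subset\partial D$ separates $\Omega_j$ from some $\Omega_k\subset D$. The set $\mathbb R^3\setminus\overline D$ is connected, unbounded and contains $\Omega_j$, so $u_k^{\rm out}=0$ on $F$. Hence $u_j^{\rm out}=0$ on $F$, and $U_j=0$ in $D$. ∎

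*Proof of Theorem 3.* Suppose that stability fails. Then there are meshes with $h\to0$ and $u_h\in X_h$ such that

$$\|u_h\|=1,\qquad|a_\tau(u_h,v)|\le o(1)\|v\|\quad\text{for all }v\in X_h .$$

*Step 1: removal of the wirebasket part.* Take $v=u_h$. Since $\pi$ is Hermitian, the imaginary part gives

$$2\sum_jP_j(u_h)+\tau\|Ju_h\|_W^2\to0 .$$

The $P_j$ are bounded nonnegative quadratic forms, so they vanish at every weak limit point. Lemma 8 shows that $u_h\rightharpoonup0$. By Lemma 2(i), the conforming parts satisfy $\|u_h^0\|\to1$, $u_h^0\rightharpoonup0$ and

$$|a(u_h^0,v)-\pi(u_h^0,v)|\le o(1)\big(\|v\|+\|Jv\|_W\big)\qquad\text{for all }v\in X_h. \tag{13}$$

*Step 2: $\delta(\Pi u_h^0)\to0$.* We cannot use (12), since $\Pi u_h^0$ is not known to be bounded. The first term of $\delta(\Pi u_h^0)$ tends to zero by (10) and (11), because $\Pi$ only permutes the elementwise curls, up to sign.

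For the second term, split $\phi\in S_h$ as in Lemma 2(ii). Apply (13) to $\nabla(\phi-\phi^1)$ and (3) to $\nabla\phi^1$. This gives

$$\begin{aligned}|[\Pi u_h^0,\nabla\phi]|&\lesssim\|\nabla(\phi-\phi^1)\|+\|\mathsf h^{1/2}\operatorname{curl}u_h^0\|_0\|\mathsf h^{-1/2}\phi^1\|_0\\&\lesssim\|\phi\|_{H^{1/2}}+\|\phi\|_W=:\|\phi\|_* .\end{aligned}\tag{14}$$

Let $\phi_h\in S_h$ be bounded in $W^{1,3/2}$. The embedding into $H^{1/2}$ and the trace map into $L^2(W)$ are compact. So every subsequence has a further subsequence that converges in $\|\cdot\|_*$ to an element of $W^{1,3/2}$. Along it, for any $\varepsilon>0$, there is a smooth $\psi$ with $\limsup\|\phi_h-I_h\psi\|_*\le\varepsilon$.

The fields $\nabla I_h\psi$ converge in $\mathbb H$, and $\|J\nabla I_h\psi\|_W$ is bounded. Thus (13) and $u_h^0\rightharpoonup0$ give $[\Pi u_h^0,\nabla I_h\psi]\to0$. With (14) we get $\limsup|[\Pi u_h^0,\nabla\phi_h]|\lesssim\varepsilon$, which proves the claim.

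*Step 3: change of sign.* By (12), Step 2 and Lemma 6(ii),

$$u_h^0=w_h+z_h,\qquad w_h,z_h\in X_h^0,\qquad \operatorname{curl}w_h=0,\qquad\|z_h\|_0\to0 .$$

Both parts are bounded in $\mathbb H$ and tend weakly to zero. As $\Pi w_h\in X_h$ is closed, (3) shows that $\pi(w_h,\cdot)$ vanishes on $\nabla S_h$. Lemma 7 and (13) then yield

$$\pi(w_h,w_h)=\pi(u_h^0,\theta(w_h))-\pi(z_h,\theta(w_h))\to0,\qquad\mathfrak k(w_h,w_h)\to0 .$$

Now take $v=w_h-z_h$ in (13) and consider the real part. The mixed terms of all Hermitian forms cancel, and the compact term tends to zero. Therefore

$$\omega\mathfrak m(w_h,w_h)+\omega^{-1}\mathfrak c(z_h,z_h)=\omega\mathfrak m(z_h,z_h)+\mathfrak d(z_h,z_h)-\mathfrak d(w_h,w_h)+o(1)\to0 .$$

Hence $\|w_h\|+\|z_h\|\to0$, which contradicts $\|u_h^0\|\to1$.

*Step 4: error estimate.* If $y\in X_h$ and $\Pi y=y$, then $Jy=0$. By (6),

$$a_\tau(u_h-y,v)=[(A-I)(u^{\rm sc}-y),v]\qquad\text{for all }v\in X_h,$$

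and stability gives (8). The total field can be approximated in $H_{\rm loc}(\mathbf{curl},\mathbb R^3)^2$ by smooth fields, and the interpolants of their traces are admissible choices of $y$. This proves convergence. If $W=\emptyset$, then $a_\tau=a_0$. ∎

*Proof of Theorem 4.* Fix $\tau=1$ and a sequence of meshes. By Theorem 3, the solutions of (7) satisfy $\|u_h\|\lesssim\|f\|$. They also satisfy $\operatorname{Im}a(u_h,u_h)\le\operatorname{Im}[f,u_h]$. By Lemma 8(i) and weak lower semicontinuity, a weak limit point $u$ solves (5), with $\|u\|\lesssim\|f\|$ and

$$\operatorname{Im}a(u,u)\le\operatorname{Im}[f,u]. \tag{15}$$

*Uniqueness in (i) and (ii).* In view of Lemma 8(ii) and Proposition 1(iii), it suffices to prove $[x,x]=0$ for $x\in\mathbb H$ in two cases:

- $\Pi x=x$;
- $\Pi x=-x$, and there is no junction point.

Extend $x_j$ to $(E_j,B_j)\in H(\mathbf{curl},\Omega_j)^2$ with bounded support. Define integrable functions on $\mathbb R^3$ by

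$$S:=E_j\times\bar B_j,\qquad d:=\mathbf{curl}\,E_j\cdot\bar B_j-E_j\cdot\mathbf{curl}\,\bar B_j\qquad\text{in }\Omega_j .$$

By (2), $[x,x]=2i\operatorname{Im}\int d$. So it is enough to show that $\operatorname{div}S=d$ in the sense of distributions. This statement is local and invariant under bi-Lipschitz pullback.

Suppose first that, near a given point, the pairs $(E_j,B_j)$ can be multiplied by signs so that their traces agree across the faces. This does not change $S$ or $d$. It is possible everywhere in the first case. In the second case it is possible off $W$, where at most two subdomains meet. The curls of the glued fields differ from their piecewise curls by $H^{-1}_{\rm loc}$ distributions supported on edges. These vanish, because segments have zero capacity in $\mathbb R^3$. The glued fields are thus locally in $H(\mathbf{curl})$, and $\operatorname{div}S=d$ follows by mollification.

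At a regular point of $W$ we pass to the cylinder and mollify in the axial variable $t$. This preserves the gluing property off the axis and converges in $H(\mathbf{curl})$ on each sector of a shorter cylinder. We may therefore assume that $\partial_tE,\partial_tB\in L^2$. The axial components $E_t,B_t$ are then in $H^1$ on each sector.

Let $\rho$ be the distance to the axis. Let $\chi_\varepsilon$ be the function $2-\log\rho/\log\varepsilon$, truncated to $[0,1]$. It vanishes near the axis, and

$$|S\cdot\nabla\chi_\varepsilon|\lesssim\frac{|E||B_t|+|E_t||B|}{\rho|\log\rho|}\,\mathbf 1_{\{\rho<\varepsilon\}} .$$

The integral of the right-hand side tends to zero, by the two-dimensional Hardy inequality $\|\varphi/(\rho\log\rho)\|_{L^2(\rho<1/2)}\lesssim\|\varphi\|_{H^1}$. Hence $\operatorname{div}S=d$ extends across the axis.

*Non-uniqueness in (iii).* We work in the regular tetrahedron, since pullback changes the pairings (2) at most by a common sign. The identity and the three half-turns of the tetrahedron permute the four cones simply transitively. Identify one facet isometrically with a triangle in $\mathbb C$, and extend this coordinate to its cone as a homogeneous function of degree zero. The half-turns transport it to functions $\xi_j$ on all four cones. The half-turn that exchanges two facets reverses their common edge. Therefore $\xi_j+\xi_k$ is constant on the interface between the cones $j$ and $k$.

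Let $\chi$ be a smooth function of the Minkowski functional of the tetrahedron, equal to one near the center and zero near the boundary. Since $|\nabla\xi_j|$ grows only like the inverse distance to the center, $\chi\nabla\xi_j$ belongs to $H(\mathbf{curl},\Omega_j)$. Its traces $e_j$, completed by zero for all other subdomains, satisfy $e_j=-e_k$ on every face. By (2),

$$\langle e_j,e_j\rangle_j=\int_{\Omega_j}\nabla(\chi^2)\cdot(\nabla\xi_j\times\nabla\bar\xi_j)=\pm2i\,|\text{facet}|,$$

with the same sign for all four cones.

Consequently, one of $x=(e_j,e_j)_j$ and $x=(e_j,-e_j)_j$ satisfies $\Pi x=-x$ and $\operatorname{Im}[x,x]<0$. This $x$ solves (5) with $f:=Ax+x$, and it violates (15). It is therefore different from the solution constructed above. ∎

*Proof of Theorem 5.* In Steps 1 and 2, the constants are independent of $M$.

*Step 1: a wirebasket function.* Fix a junction edge $\gamma$ with arclength $t$, and a real $\chi\in C_0^\infty(\gamma)$ with $\int\chi^2=1$. Let $\psi:=\chi e^{iMt}$ have the values $\psi_l$ at the consecutive mesh nodes on $\gamma$. On the $l$-th mesh edge, identified with $(-1,1)$, define

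$$g:=(-1)^{pl}\Big(\frac{\psi_l+\psi_{l-1}}2\,\mathsf P_p+\frac{\psi_l-\psi_{l-1}}2\,\mathsf P_{p-1}\Big),$$

where $\mathsf P_m$ is the Legendre polynomial of degree $m$. The function $g$ is continuous and uniformly bounded, and it vanishes at the ends of $\gamma$. For piecewise polynomials $q$ of degree $p-1$, orthogonality gives

$$\Big|\int_\gamma g\bar q\Big|\lesssim M\|\mathsf hq\|_{L^2(\gamma)}. \tag{16}$$

Since $\int_{-1}^1\mathsf P_{p-1}\mathsf P_p'=2$, we also have

$$\int_\gamma g\,\partial_t\bar g=\frac12\sum_l(\psi_l-\psi_{l-1})\overline{(\psi_l+\psi_{l-1})}\ \longrightarrow\ \int_\gamma\psi'\bar\psi=iM .$$

Choose a face $F\subset\Gamma_j\cap\Gamma_k$ at $\gamma$. As $r\ge3$, it is the only face at $\gamma$ that these two surfaces share. Let $\phi\in S_h$ have the values $g$ on $\gamma$ in the electric component of $\Gamma_j$, and the values $\pm ig$ on $\gamma$ in the magnetic component of $\Gamma_k$. All other nodal values are zero. Put $w_h:=\nabla\phi$.

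Lemma 2(ii) gives $\|w_h\|+\|\mathsf h^{-1/2}\phi\|_0\lesssim1$. Integration by parts on each face, followed by (16) and scaling, yields

$$|\pi(w_h,v)|\lesssim\|\mathsf h^{1/2}\operatorname{curl}v\|_0+M\|\mathsf h^{1/2}v\|_0\qquad\text{for all }v\in X_h. \tag{17}$$

Only $F$ contributes to $\pi(w_h,w_h)$. By Stokes' theorem, this number equals $\pm2\operatorname{Im}\int_\gamma g\,\partial_t\bar g$. We choose the sign in the definition of $\phi$ so that

$$\pi(w_h,w_h)\to2M. \tag{18}$$

*Step 2: selection of the frequency.* Let $N_h$ be the space of closed elements of $X_h$. Let $Q_h$ be the $L^2$ projection onto $N_h$, and $Z_h:=(I-Q_h)X_h$. An element $z\in Z_h$ has minimal $L^2$ norm for its curl. By Lemma 6(i) and (12),

$$\|z\|_0\lesssim\delta(z)\lesssim\mathfrak c(z,z)^{1/2}\simeq\|z\|\qquad\text{for all }z\in Z_h. \tag{19}$$

In particular, $Q_h$ is uniformly bounded in $\|\cdot\|$ on $X_h$.

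Define $D_h:N_h\to Z_h$ by $\mathfrak c(D_hx,z)=\mathfrak d(x,z)$ for all $z\in Z_h$. Equip $N_h$ with the inner product

$$(x,x')_h:=\mathfrak m(x,x')+\mathfrak c(D_hx,D_hx'),$$

whose norm satisfies $\|x\|\lesssim\|x\|_h$. Let $L_h$ be the self-adjoint operator on $N_h$ with $(L_hx,x')_h=\pi(x,x')$, and let $\nu_h$ be the spectral measure of $w_h$ with respect to $L_h$. None of these objects depends on $\omega$.

From (17) and (19) we obtain $\|w_h\|_h\lesssim1+Mh^{1/2}$. From (17) and (10) we obtain $\|L_hw_h\|_h\lesssim M$. Together with (18), this gives a constant $C_0\ge1$ such that, for small $h$,

$$\nu_h(\mathbb R)\le C_0,\qquad\int\lambda\,d\nu_h\ge M,\qquad\int\lambda^2\,d\nu_h\le C_0M^2 .$$

Set $C_*:=4C_0$ and $\Lambda_0:=[M/C_*,C_*M]$. The parts of $\mathbb R$ to the left and to the right of $\Lambda_0$ each contribute at most $M/4$ to the first moment. Hence $\nu_h(\Lambda_0)\ge1/(2C_*)$. Repeated bisection gives nested closed intervals with

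$$|\Lambda_m|=2^{-m}|\Lambda_0|,\qquad\limsup_{h\to0}\nu_h(\Lambda_m)\ge\frac{2^{-m}}{2C_*}. \tag{20}$$

Let $\omega$ be their common point.

*Step 3: instability.* Suppose that $\liminf\beta_h(\omega,0)>0$. By (17) and (10), the solutions $u_h\in X_h$ of

$$a_0(u_h,v)=\pi(w_h,Q_hv)\qquad\text{for all }v\in X_h \tag{21}$$

are bounded. For $v\in\mathbb D$, estimate (17) gives $|\pi(w_h,Q_hI_hv)|\lesssim Mh^{1/2}\|I_hv\|_0\to0$. Lemma 8(i) and Theorem 4(ii) imply $u_h\rightharpoonup0$. Write $u_h=x_h+z_h$ with $x_h:=Q_hu_h$. By (12) and (19), $\|z_h\|_0\to0$ and $x_h\rightharpoonup0$.

First test (21) with $z\in Z_h$. The terms $\mathfrak r(u_h,z)$, $\mathfrak m(u_h,z)$ and $\mathfrak d(z_h,z)$ are $o(1)\|z\|$. This follows from Proposition 1, (19) and the compactness of $V_j:H^{-1/2}\to L^2$. What remains is

$$|\mathfrak d(x_h,z)-\omega^{-1}\mathfrak c(z_h,z)|\le o(1)\|z\| .$$

Thus $\|z_h-\omega D_hx_h\|\to0$, and $\|x_h\|_h$ is bounded.

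Next test with $x\in N_h$. The terms $\mathfrak r(u_h,x)$, $\mathfrak m(z_h,x)$ and, by Lemma 7, $\mathfrak k(x_h,x)$ are $o(1)\|x\|$. Moreover, $\mathfrak d(z_h,x)=\mathfrak c(z_h,D_hx)$. Hence

$$|\omega(x_h,x)_h-\pi(x_h,x)-\pi(w_h,x)|\le o(1)\|x\|_h ,$$

that is, $\|(\omega-L_h)x_h-L_hw_h\|_h\to0$. Applying the spectral projection of $L_h$ for $\Lambda_m$ gives

$$\frac M{C_*}\,\nu_h(\Lambda_m)^{1/2}\le|\Lambda_m|\,\|x_h\|_h+o(1).$$

Therefore $\limsup\nu_h(\Lambda_m)\le C4^{-m}$ with $C$ independent of $m$. This contradicts (20) for large $m$. ∎

## 4. Examples

We illustrate the theorems with partitions of the unit cube, whose exterior is $\Omega_0$. The conclusions hold for all material constants, even without any contrast. No numerical experiments are reported.

### 4.1. Coated cube

Let $\Omega_1=(\frac13,\frac23)^3$ and $\Omega_2=(0,1)^3\setminus\overline\Omega_1$. Then $W=\emptyset$. Problem (5) is well posed, and the standard Galerkin method is asymptotically stable and quasi-optimal at every frequency.

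### 4.2. Cube with two subdomains

Cut the cube along the plane $x_3=\frac12$. The wirebasket is the boundary of a square. Its corners are regular points, because a bi-Lipschitz map of the $(x_1,x_2)$ plane opens a quadrant to a half-plane. So (5) is well posed, but the standard method is unstable in the sense of Theorem 5.

For $p=1$, with circulations as degrees of freedom, the remedy of Theorem 3 is to add the block

$$\frac{i\tau}{|\sigma|}\begin{pmatrix}2&-1&-1\\-1&2&-1\\-1&-1&2\end{pmatrix}$$

for each mesh edge $\sigma\subset W$, once for the electric and once for the magnetic unknowns.

### 4.3. Cube with three subdomains

Cut the upper half again, along $x_1=\frac12$. The four subdomains divide a small sphere around $(\frac12,0,\frac12)$ like the surface of a tetrahedron, so this is a quadruple point. By Theorem 4, problem (5) has a nontrivial kernel at every frequency. Nevertheless, scheme (7) with $\tau>0$ is uniformly stable on fine meshes and converges to the traces of the physical field.
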